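# Denominators of very-well-poised linear forms with rational parameters

Claude

*Autonomous unpublished manuscript*

This note deals with the arithmetic of the linear forms attached to the very-well-poised functions

$$
R(t)=(2t+n)\prod_{v=1}^{V}\frac{\Gamma(t+h_v)}{\Gamma(t+n+1-h_v)}
=(2t+n)\prod_{b\in\mathbb Q}(t+b)^{\mu(b)}. \tag{1}
$$

Here $n\ge0$ is an integer and the $h_v$ are rational numbers. We assume that the collections $\{h_v\}$ and $\{-h_v\}$ coincide modulo $\mathbb Z$, so that $R$ is a rational function, and that $\mu(b)<0$ only for $b\in\{0,1,\dots,n\}$.

Put $z=(-1)^V$, and let $r_{i,k}$ be the coefficient of $(t+k)^{-i}$ in the partial-fraction decomposition of $R$. For an integer $c\ge0$ and a rational $\theta\ne0,-1,-2,\dots$, set

$$
\rho_i=\sum_{k=0}^n z^kr_{i,k}\quad(i\ge1),\qquad
\rho_0=-\sum_{i\ge1}\binom{i+c-1}{c}\sum_{0\le l<k\le n}\frac{z^{k+l}\,r_{i,k}}{(l+\theta)^{i+c}}. \tag{2}
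$$

If $\deg R\le-2$, then

$$
\frac{(-1)^c}{c!}\sum_{\nu=0}^\infty z^\nu R^{(c)}(\nu+\theta)
=\rho_0+\sum_{i\ge1}\binom{i+c-1}{c}\rho_i\sum_{l=0}^\infty\frac{z^l}{(l+\theta)^{i+c}}, \tag{3}
$$

where for $z=1$ we have $\rho_1=0$ and the term $i=1$ is omitted.

Write $D_n=\operatorname{lcm}(1,\dots,n)$, with $D_0=1$. A *denominators conjecture* asserts that the sums (2) need one least common multiple fewer than their individual terms do. We prove this in two settings with non-integral parameters.

For a rational number $a$ with denominator $d$, put $\kappa_n(a)=d^{\,n}\prod_{p\mid d}p^{v_p(n!)}$.

**Theorem 1.** *Let $A\ge1$, and let $a_1,\dots,a_B$ be a collection of rational numbers invariant under $a\mapsto1-a$. Take*

$$
R(t)=(2t+n)\frac{(t+a_1)_n\cdots(t+a_B)_n}{(t)_{n+1}^A},\qquad
z=(-1)^{A+B},\qquad
\gamma=n!^{A-B}\prod_{j=1}^B\kappa_n(a_j). \tag{4}
$$

(i) *We have $D_n^{A-i-1}\gamma\rho_i\in\mathbb Z$ for $1\le i<A$, and $\rho_i=0$ for all positive $i\equiv A\pmod2$.*

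(ii) *Let $0<\theta\le1$, and suppose that some $a_j$ equals $1-\theta$ or $1-\theta-n$. Then $L^{A+c-1}\gamma\rho_0\in\mathbb Z$, where $L$ is the least common multiple of $1,\dots,n$ and of the numerators of $\theta,\dots,\theta+n-1$.*

(iii) *If $0<\theta\le1$ and at least $c+1$ of the $a_j$ equal $1-\theta$, then $D_n^{A+c-1}\gamma\rho_0\in\mathbb Z$.*

The second setting allows Pochhammer symbols of unequal lengths. For $E\ge2$ consider the integral

$$
J=\int_{[0,1]^E}\frac{\prod_{j=1}^E x_j^{\eta_{j+1}-1}(1-x_j)^{\eta_0-\eta_{j+1}-\eta_{j+2}}}
{\bigl(1-(1-(\cdots(1-x_E)x_{E-1}\cdots)x_2)x_1\bigr)^{\eta_1}}\,dx_1\cdots dx_E ,
$$

and let $\beta(s)=\sum_{l\ge0}(-1)^l(2l+1)^{-s}$ be Dirichlet's beta function.

**Theorem 2.** *Let $\eta_0,\eta_1$ be positive integers, and let $\eta_2,\dots,\eta_{E+2}$ be positive elements of $\frac12+\mathbb Z$. Suppose that $J$ converges and that*

$$
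\eta_i+\eta_j<\eta_0+1\quad(i\ge1,\ j\ge2),\qquad
2\sum_{j=1}^{E+2}\eta_j<(E+1)(\eta_0+1). \tag{5}
$$

*Let $M$ be the largest of the numbers $2\eta_1-2$ and*

$$
2\eta_j-2,\qquad \eta_0-2\eta_j,\qquad 2(\eta_0-\eta_1-\eta_j)\qquad(j\ge2).
$$

*Then*

$$
4^{\eta_0+\eta_1-\eta_2-\eta_{E+2}-1}\,D_M^{E}\,J\in
\begin{cases}
\mathbb Z+\mathbb Z\beta(2)+\mathbb Z\beta(4)+\dots+\mathbb Z\beta(E)&\text{for $E$ even},\\
\mathbb Z+\mathbb Z\zeta(3)+\mathbb Z\zeta(5)+\dots+\mathbb Z\zeta(E)&\text{for $E$ odd}.
\end{cases}
$$

*Remark.* The function (4) is of the form (1), with $A$ parameters equal to $0$ and the remaining ones equal to $a_j+n$. The numbers $a_j$ may depend on $n$, and Theorem 1 needs no convergence hypothesis. Both theorems hold at every prime, including $2$ and $3$.

For integral parameters, the conjecture for the symmetric series is due to Rivoal. Krattenthaler and Rivoal [KR1] proved it up to a factor $2$ by means of Andrews' multiple-sum transformation, and deduced Vasilyev's conjecture up to the same factor. Zudilin [Z2, Section 9] stated a version for unequal parameters; see [MZ] for the case of $\zeta(4)$. Our theorems answer two questions about half-integral parameters.

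The first comes from the proof by Lai, Sprang and Zudilin [LSZ] that the $2$-adic number $\zeta_2(5)$ is irrational. They consider the solution of

$$
(n+1)^5u_{n+1}-32(2n+1)(8n^4+16n^3+20n^2+12n+3)u_n+2^{16}n^5u_{n-1}=0
$$

with $u_0=0$ and $u_1=-1024$. In [LSZ, Section 5] they conjecture that

$$
D_n^5u_n\in\mathbb Z\qquad\text{for all } n\ge1, \tag{6}
$$

and they prove this at the primes $p>\max\{\sqrt{2n},3\}$. By [LSZ, Sections 3 and 4] we have $u_n=2^{8n+1}\rho_0$, where $A=B=4$, all $a_j=\theta=\frac12$, and $c=2$. Since $\kappa_n(\frac12)$ divides $2^{2n}$, Theorem 1(iii) proves (6).

The second concerns the series of Rivoal and Zudilin [RZ] for beta values. Krattenthaler and Rivoal [KR1, Section 17.2] point out that a general denominators conjecture can be formulated for these series, without writing it out. For odd $A$ and integers $g,r\ge1$ with $2gr<A$, put

$$
S=\frac{n!^{A-2gr}}{c!}\sum_{\nu=0}^\infty(-1)^\nu\frac{d^c}{dt^c}
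\left((2t+n)\frac{(t+\frac12-rn)_{rn}^g\,(t+\frac12+n)_{rn}^g}{(t)_{n+1}^A}\right)\bigg|_{t=\nu+1/2}.
$$

Apply Theorem 1 with $\theta=\frac12$ to the numbers $\frac12\pm jn$ $(1\le j\le r)$, each taken $g$ times. This gives

$$
2^{4grn}D_{2n}^{A+c-1}S\in\mathbb Z+\mathbb Z\beta(c+2)+\mathbb Z\beta(c+4)+\dots+\mathbb Z\beta(c+A-1). \tag{7}
$$

As far as we know, the only case of (7) in the literature is that of Catalan's constant: $A=3$, $g=r=1$, $c=0$. It was proved in [R] and [KR2], after a partial result in [Z3]. Theorem 2 gives the same saving for unequal parameters, and it is the half-integral analogue of Vasilyev's conjecture.

The proofs of the denominator bounds use no multiple-sum transformation. We deform the sums (2) over the ring $\mathbb Z_p[[q-1]]$, where each power $m$ of $p$ gives a separate prime element. At that prime the leading terms cancel in pairs, under the exchange of the last digits of $k$ and $n-k$ in base $m$.

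Obtaining congruences from roots of unity and then letting $q\to1$ is the idea of the $q$-microscope of Guo and Zudilin [GZ]. Our computation at a root of unity is a form of the $q$-Lucas theorem [O]. Cyclotomic denominators of well-poised forms were studied by Jouhet and Mosaki [JM]. The use of zeros of $R$ to remove large primes, as in (iii), goes back to [FSZ, Lemma 2].

Throughout, $\xi_v=1-h_v$.

**Lemma 1.** *Let $I$ be a set of indices such that $\{h_v\}_{v\in I}$ and $\{-h_v\}_{v\in I}$ coincide modulo $\mathbb Z$, and let $\alpha$ be the number of integers among these $h_v$. Put $R_I(t)=\prod_{v\in I}\Gamma(t+h_v)/\Gamma(t+n+1-h_v)$. Then for $0\le k\le n$,*

$$
(-1)^{|I|k}R_I(-k+\varepsilon)=\frac{K_I(\varepsilon)}{\prod_{v\in I}(\xi_v-\varepsilon)_k\,(\xi_v+\varepsilon)_{n-k}},\qquad
K_I(\varepsilon)=\prod_{v\in I}\frac{\Gamma(h_v+\varepsilon)}{\Gamma(1-h_v+\varepsilon)}, \tag{8}
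$$

*and*

$$
R_I(-n-t)=(-1)^{\alpha+|I|n}R_I(t). \tag{9}
$$

*In particular, $\rho_i=0$ whenever $i\ge1$ has the parity of the number of integers among $h_1,\dots,h_V$.*

*Proof.* Formula (8) follows from the functional equation of the gamma function. The reflection formula gives

$$
\frac{K_I(-\varepsilon)}{K_I(\varepsilon)}=\prod_{v\in I}\frac{\sin\pi(h_v+\varepsilon)}{\sin\pi(h_v-\varepsilon)}.
$$

Each factor depends only on $h_v$ modulo $\mathbb Z$. It equals $-1$ for $h_v\in\mathbb Z$ and $1$ for $h_v\in\frac12+\mathbb Z$, and the factors for $h$ and $-h$ are reciprocal. Hence the product is $(-1)^\alpha$. Replacing $(k,\varepsilon)$ by $(n-k,-\varepsilon)$ in (8) now gives (9).

When $I$ contains all the indices, it follows that $\sum_kz^kR(-k+\varepsilon)$ is multiplied by $(-1)^{\alpha+1}$ under $\varepsilon\mapsto-\varepsilon$. Its coefficient of $\varepsilon^{-i}$ is $\rho_i$, which proves the last claim. ∎

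Fix a prime $p$. From now on $m$ runs through $p,p^2,p^3,\dots$, and divisibility by $m$ is understood in $\mathbb Z_p$. Put $\Lambda=\mathbb Z_p[[q-1]]$ and

$$
[x]=\frac{q^x-1}{q-1}=\sum_{j\ge1}\binom xj(q-1)^{j-1}\in\Lambda\quad(x\in\mathbb Z_p),\qquad
\varphi_m=\frac{[m]}{[m/p]}.
$$

**Lemma 2.** (a) *The $\varphi_m$ are pairwise non-associate prime elements of $\Lambda$. The localization $\mathcal O_m$ of $\Lambda$ at $\varphi_m$ is a discrete valuation ring with uniformizer $[m]$, and its residue field has characteristic $0$.*

(b) *For $x\ne0$, the element $[x]$ is a unit of $\Lambda$ times $\prod_{m\mid x}\varphi_m$. Modulo $\varphi_m$, the elements $q^x$ and $[x]$ depend only on $x \bmod m$, and $[my]/[m]\equiv y$ for $y\in\mathbb Z_p$.*

(c) *Let $F\in\Lambda[\varphi_p^{-1},\varphi_{p^2}^{-1},\dots]$. Suppose that $F\in[m]^{e_m}\mathcal O_m$ for every $m$, where almost all of the integers $e_m$ are zero. Then $v_p(F|_{q=1})\ge\sum_me_m$.*

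*Proof.* The polynomial $\varphi_m$ is the $m$th cyclotomic polynomial, and it is Eisenstein in $q-1$. So $\Lambda/(\varphi_m)$ is the ring obtained from $\mathbb Z_p$ by adjoining a primitive $m$th root of unity. These rings are domains, and $q$ has a different order in each of them. This gives (a).

We have

$$
\frac{[my]}{[m]}=\sum_{j\ge1}\binom yj(q^m-1)^{j-1}\in\Lambda .
$$

This element is congruent to $y$ modulo $\varphi_m$. Like $[y]$, it is a unit when $y$ is a unit. Together with $[x+my]=[x]+q^x[my]$, this gives (b).

In (c), the element $F\prod_m\varphi_m^{-e_m}$ has no $\varphi_m$ in its denominator, so it lies in $\Lambda$. It remains to note that $\varphi_m(1)=p$. ∎

For $x\in\mathbb Z_p$ and an integer $k\ge0$, let $N_m(x,k)$ be the number of multiples of $m$ among $x,x+1,\dots,x+k-1$. For $0\le k\le n$, let $k_0$ and $k_0'$ be the least non-negative residues of $k$ and $n-k$ modulo $m$. We say that $k$ is *$m$-balanced for $x$* if

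$$
N_m(x,k_0)=N_m(x,k_0').
$$

Finally, in the notation of (1), put

$$
w_m(k)=\sum_{\substack{b\in\mathbb Z_p\\ b\equiv k\ (m)}}\mu(b),\qquad
u=\sum_{b\notin\mathbb Z_p}\mu(b)\,v_p(b).
$$

**Lemma 3.** *Let $\mathcal M$ be a finite set of powers of $p$ that contains all $m\le n$. For each $m\in\mathcal M$, let $\omega_m$ be an integer such that*

$$
w_m(k)\ge\omega_m-1\qquad(0\le k\le n), \tag{10}
$$

*with equality only if $k$ is $m$-balanced for every $\xi_v\in\mathbb Z_p$. Then*

$$
v_p(\rho_i)\ge u+\sum_{m\in\mathcal M}(\omega_m+i)\qquad(i\ge1). \tag{11}
$$

*If $\theta\in\mathbb Z_p$, assume in addition that equality in* (10) *forces $k$ to be $m$-balanced for $\theta$, and that one of the following holds:*

(α) *$\mathcal M$ contains every $m$ that divides one of $\theta,\dots,\theta+n-1$;*

(β) *$\mu(j-\theta)\ge c+1$ for $j=1,\dots,n$.*

*Then*

$$
v_p(\rho_0)\ge u+\sum_{m\in\mathcal M}(\omega_m-c). \tag{12}
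$$

*If $\theta\notin\mathbb Z_p$, then* (12) *holds without further assumptions.*

*Proof.* We first construct the deformation. Let $I$ be the set of $v$ with $h_v\in\mathbb Z_p$, and let $I'$ be its complement. Lemma 1 applies to both sets.

The function $R_{I'}(t)=\prod_{b\notin\mathbb Z_p}(t+b)^{\mu(b)}$ is a polynomial. For $b\notin\mathbb Z_p$ we have $p^{-v_p(b)}(t+b)\in\mathbb Z_p[2t+n]$, also when $p=2$. So by (9) there is $P\in\mathbb Z_p[y]$ with

$$
p^{-u}(2t+n)R_{I'}(t)=P(2t+n),\qquad P(-y)=-(-1)^{|I'|n}P(y). \tag{13}
$$

If $p$ is odd, no $h_v$ with $v\in I'$ is congruent to $-h_v$ modulo $\mathbb Z$. Hence $|I'|$ is even in this case.

The function $K_I$ is a product of factors $(x+\varepsilon)^{\pm1}$ with $x\in\mathbb Z_p$. In the right-hand side of the first formula in (8), make the replacements

$$
x+\varepsilon\ \mapsto\ [x]+q^xs,\qquad x-\varepsilon\ \mapsto\ [x]-s,
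$$

and call the result $g_k(s)$. We have

$$
[x]-s=-q^x\bigl([-x]+q^{-x}s\bigr). \tag{14}
$$

So factors that cancel before the replacement still cancel, up to units, after it. Therefore

$$
g_k(s)=(\text{a unit of }\Lambda)\cdot\prod_{b\in\mathbb Z_p}\bigl([b-k]+q^{b-k}s\bigr)^{\mu(b)}. \tag{15}
$$

Put

$$
f_k(s)=(-1)^{|I'|k}\,P\bigl([n-k]-[k]+2s\bigr)\,g_k(s),
$$

and expand it as a Laurent series at $s=0$. By (15) and Lemma 2(b), its coefficients lie in $\Lambda[\varphi_m^{-1}:m\le n]$. At $q=1$ it becomes $p^{-u}z^kR(-k+s)$.

Now fix $m\in\mathcal M$, substitute $s=[m]\sigma$, and work in the ring $\mathcal R=\mathcal O_m[[\sigma]][\sigma^{-1}]$. By Lemma 2, the replacement of a factor $x\pm\varepsilon$ has one of two forms.

- If $m\nmid x$, it is a unit of $\mathcal R$ congruent to $[x]$ modulo $\varphi_m$, for either sign.
- If $m\mid x$, it is $[m]$ times a unit of $\mathcal R$.

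Consequently $g_k=[m]^{w_m(k)}\tilde g_k$ with $\tilde g_k\in\mathcal R^\times$.

Consider the involution $k\mapsto k^*=k-k_0+k_0'$ of $\{0,\dots,n\}$, which exchanges $k_0$ and $k_0'$. Suppose that $k$ is $m$-balanced for all $\xi_v$ with $v\in I$. For such a $v$, compare the factors

$$
\xi_v+l-\varepsilon\quad(0\le l<k),\qquad \xi_v+l+\varepsilon\quad(0\le l<n-k)
$$

with the corresponding factors for $k^*$.

Balance gives $N_m(\xi_v,k)=N_m(\xi_v,k^*)$ and $N_m(\xi_v,n-k)=N_m(\xi_v,n-k^*)$. So the factors with $m\mid\xi_v+l$ are identical for $k$ and $k^*$. Modulo $\varphi_m$, each remaining factor depends only on $l\bmod m$. The multiset of residues $l \bmod m$, taken over both ranges together, is the same for $k$ and $k^*$. Since $K_I$ does not depend on $k$, we obtain

$$
w_m(k^*)=w_m(k),\qquad \tilde g_{k^*}\equiv\tilde g_k\pmod{\varphi_m}.
$$

The argument of $P$ is congruent to $[k_0']-[k_0]$, so it changes sign when $k$ is replaced by $k^*$. Either $|I'|$ is even, or $p=2$ and $k^*\equiv n-k\pmod2$. In both cases (13) shows that the factor in front of $g_k$ changes sign modulo $\varphi_m$. Thus

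$$
f_k+f_{k^*}\in[m]^{w_m(k)+1}\mathcal R. \tag{16}
$$

When $k^*=k$, the same inclusion holds for $f_k$ alone, because $2$ is a unit of $\mathcal O_m$.

Call $k$ *critical* if equality holds in (10). Critical indices are balanced, so the involution permutes them. For every other $k$ we have $f_k\in[m]^{\omega_m}\mathcal R$. By (16),

$$
\sum_{k=0}^nf_k\in[m]^{\omega_m}\mathcal R.
$$

Hence the coefficient of $s^{-i}$ in this sum lies in $[m]^{\omega_m+i}\mathcal O_m$. For $m\notin\mathcal M$ it lies in $\mathcal O_m$. Its value at $q=1$ is $p^{-u}\rho_i$, so Lemma 2(c) gives (11).

For the constant term, put $\theta_l=[\theta+l]$ if $\theta\in\mathbb Z_p$, and $\theta_l=\theta+l$ otherwise. In the second case $\theta_l^{-1}\in\mathbb Z_p$. The element

$$
F=-\sum_{l=0}^{n-1}z^l\operatorname*{Res}_{s=0}\frac{\sum_{k>l}f_k(s)}{(\theta_l-s)^{c+1}}
$$

belongs to the ring of Lemma 2(c), and by (2) its value at $q=1$ is $p^{-u}\rho_0$.

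Let $m\in\mathcal M$, and note that $ds=[m]\,d\sigma$. If $m\nmid\theta+l$, which includes the case $\theta\notin\mathbb Z_p$, then $\theta_l-s$ is a unit of $\mathcal R$. By (10), the $l$th residue then lies in $[m]^{\omega_m}\mathcal O_m$.

Suppose that $m\mid\theta+l$. A critical $k$ satisfies $N_m(\theta,k)=N_m(\theta,k^*)$, so $k>l$ if and only if $k^*>l$. By (16), $\sum_{k>l}f_k\in[m]^{\omega_m}\mathcal R$. Since $\theta_l-s$ is $[m]$ times a unit, the $l$th residue lies in $[m]^{\omega_m-c}\mathcal O_m$. Summing over $l$, we find $F\in[m]^{\omega_m-c}\mathcal O_m$.

Finally, let $m\notin\mathcal M$. If $\theta\notin\mathbb Z_p$ or (α) holds, every $\theta_l$ is a unit of $\mathcal O_m$. If $\theta\in\mathbb Z_p$ and (β) holds, then by (14) the denominator $(\theta_l-s)^{c+1}$ cancels against the factor of (15) with $b=k-l-\theta$. In each case $F\in\mathcal O_m$. Lemma 2(c) now gives (12). ∎

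*Proof of Theorem 1.* The number of integers among the $a_j$ is even, so the vanishing statement in (i) follows from Lemma 1.

Fix $p$, and let $B'$ be the number of $j$ with $a_j\in\mathbb Z_p$. For each other $j$ we have $v_p(\kappa_n(a_j)/n!)=-n\,v_p(a_j)$. Therefore

$$
v_p(\gamma)+u=(A-B')\sum_m\lfloor n/m\rfloor. \tag{17}
$$

We check the hypotheses of Lemma 3, for every $m$, with

$$
\omega_m=-(A-B')\lfloor n/m\rfloor-(A-1).
$$

Let $n_0$ be the least non-negative residue of $n$ modulo $m$. Removing complete systems of residues gives

$$
w_m(k)=-(A-B')\lfloor n/m\rfloor+\sum_{a_j\in\mathbb Z_p}N_m(a_j-k_0,n_0)-A\,N_m(-k_0,n_0+1).
$$

The last count equals $1$ if $k_0\le n_0$, and $0$ otherwise. So (10) holds. Equality means that $k_0\le n_0$ and $N_m(a_j-k_0,n_0)=0$ for all $a_j\in\mathbb Z_p$.

Assume equality. Then $k_0'=n_0-k_0$. The identity

$$
-(1-a-k_0+l)=a-k_0'+(n_0-1-l)
$$

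and the invariance under $a\mapsto1-a$ show that $N_m(a_j-k_0',n_0)=0$ as well. Let $k_-\le k_+$ be the numbers $k_0,k_0'$ in increasing order. Then $k_+-k_-\le n_0$, and for each $a=a_j\in\mathbb Z_p$,

$$
m\nmid a-k_\pm+l'\qquad(0\le l'<n_0). \tag{18}
$$

The index $k$ is $m$-balanced for $x$ exactly when $m\nmid x+l$ for all $l$ with $k_-\le l<k_+$. We check this for three values of $x$.

- For $x=1$ it holds because $k_+<m$.
- For $x=1-a-n$ we have $-(x+l)\equiv a-k_-+l'\pmod m$ with $l'=n_0-1-(l-k_-)$, so (18) applies.
- For $x=1-a$ we have $-(x+l)=a-k_++l'$ with $l'=k_+-1-l$, so (18) applies again.

The first two cases cover all $\xi_v\in\mathbb Z_p$. The last two cover $\theta$ under the hypothesis of (ii) or (iii).

By (11) and (17), with $\mathcal M=\{m:m\le n\}$, we get $v_p(\gamma\rho_i)\ge-(A-i-1)\,v_p(D_n)$. This proves (i).

By (12) and (17), $v_p(\gamma\rho_0)\ge-(A+c-1)|\mathcal M|$ for any $\mathcal M$ allowed in Lemma 3. For (ii), take $\mathcal M=\{m:m\mid L\}$ and use (α). For (iii) with $\theta<1$, take $\mathcal M=\{m:m\le n\}$ and use (β). For $\theta=1$ we have $L=D_n$, so (iii) is contained in (ii). ∎

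*Proof of Theorem 2.* We use Zudilin's identity [Z1, Theorem]. Under the second condition in (5), and for positive parameters with $\eta_j+\eta_{j+1}<\eta_0+1$ $(2\le j\le E+1)$, it expresses the convergent integral $J$ as

$$
J=\gamma\sum_{\nu=0}^\infty(-1)^{(E+1)\nu}(\eta_0+2\nu)\prod_{j=0}^{E+2}\frac{\Gamma(\eta_j+\nu)}{\Gamma(1+\eta_0-\eta_j+\nu)},\qquad
\gamma=\frac{\prod_{j=1}^{E+1}\Gamma(e_j)}{\Gamma(\eta_1)\,\Gamma(\eta_{E+2})},
$$

where $e_j=1+\eta_0-\eta_j-\eta_{j+1}$. The only non-integral arguments in $\gamma$ are $e_1$ and $\eta_{E+2}$, so $\gamma$ is rational.

Put

$$
\eta_*=\min_{j\ge2}\eta_j,\qquad n=\eta_0-2\eta_*,\qquad h_j=\eta_j-\eta_*\quad(0\le j\le E+2).
$$

The summand is then $z^\nu R(\nu+\eta_*)$, with $R$ as in (1) and $V=E+3$. For $j\ge2$, the $h_j$ are integers in $[0,n/2]$, and one of them is $0$. The indices $j=0,1$ contribute the polynomial

$$
(\nu+1)_{\eta_1-1}\,(\nu+1+\eta_0-\eta_1)_{\eta_1-1}. \tag{19}
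$$

Thus $R$ has poles of order at most $E+1$, all among $0,-1,\dots,-n$. By (5), $\deg R\le-2$.

By (19) the summation may start at $\nu=1-\eta_1$. Hence $J$ is $\pm\gamma$ times the series (3), with $c=0$ and

$$
\theta=\eta_*-\eta_1+1=\xi_1 .
$$

By Lemma 1, only the $\rho_i$ with $i\le E$ and $i\equiv E\pmod2$ occur in it. We claim that, with $T=\eta_0+\eta_1-\eta_2-\eta_{E+2}-1$,

$$
4^TD_M^{E-i}\gamma\rho_i\in\mathbb Z\qquad(0\le i\le E). \tag{20}
$$

Take $\mathcal M=\{m:m\le M\}$. We have $n\le M$, and $|2(\theta+l)|\le M$ for $0\le l<n$, so (α) holds.

For $x\in\mathbb Q\cap\mathbb Z_p$, let $\langle x\rangle\in\{1,\dots,m\}$ be the representative of $x$ modulo $m$, and put $\chi(x)=(x-\langle x\rangle)/m$. Directly from the definition, $\chi(1)=0$ and

$$
\chi(x+k)-\chi(x)=N_m(x,k),\qquad
\chi(x)+\chi(1-x)=-1,\qquad
\chi(x)+\chi(y)-\chi(x+y)\in\{0,-1\}. \tag{21}
$$

Let $p$ be odd, so that $u=0$. By the first relation in (21), $v_p(\gamma)=\sum_m\lambda_m$, where

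$$
\lambda_m=\sum_{j=1}^{E+1}\chi(e_j)-\chi(\eta_1)-\chi(\eta_{E+2}).
$$

We have $\lambda_m\ge0$ for $m>M$, because all $e_j$ are positive and $\eta_1-1$ and $2\eta_{E+2}-2$ do not exceed $M$.

Read the indices cyclically modulo $E+3$, and extend the definition of $e_j$ accordingly. Then $e_j=n+1-h_j-h_{j+1}$ for all $j$, with $e_0=1-\eta_1$ and $e_{E+2}=1-\eta_{E+2}$. By (21),

$$
\begin{aligned}
\lambda_m+w_m(k)-2
&=\sum_j\bigl(\chi(e_j)+\chi(h_j-k)-\chi(n+1-h_{j+1}-k)\bigr)\\
&=\sum_j\bigl(\chi(e_j)+\chi(h_{j+1}-k)-\chi(n+1-h_j-k)\bigr),
\end{aligned} \tag{22}
$$

and each of the $E+3$ terms in either sum is $0$ or $-1$. So (10) holds with $\omega_m=-E-\lambda_m$.

If equality holds in (10), every term of both sums equals $-1$. Subtracting corresponding terms shows that

$$
\chi(h_j-k)+\chi(n+1-h_j-k)=N_m(\xi_j,n-k)-N_m(\xi_j,k)-1
$$

does not depend on $j$. Hence neither does $N_m(\xi_j,k_0')-N_m(\xi_j,k_0)$. This difference vanishes for the index with $h_j=0$, since then $\xi_j=1$. So $k$ is $m$-balanced for every $\xi_j$, and in particular for $\theta=\xi_1$. Lemma 3 gives (20) at $p$.

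Now let $p=2$. Only $h_2,\dots,h_{E+2}$ lie in $\mathbb Z_2$, and $\theta\notin\mathbb Z_2$. By (19), $u=-2(\eta_1-1)$. Put

$$
e'=1+\eta_0-\eta_2-\eta_{E+2},\qquad \gamma'=\Gamma(e')\prod_{j=2}^{E+1}\Gamma(e_j).
$$

Then $v_2(\gamma')=\sum_m\lambda_m'$, where $\lambda'_m=\chi(e')+\sum_{j=2}^{E+1}\chi(e_j)\ge0$. The number $\lambda_m'+w_m(k)$ equals each of the two sums in (22), taken now over the cycle $2,3,\dots,E+2$ of length $E+1$, with $e'$ in place of $e_{E+2}$. The same argument applies with $\omega_m=-E-\lambda_m'$, and gives

$$
v_2(\gamma'\rho_i)\ge-2(\eta_1-1)-(E-i)\,v_2(D_M).
$$

Moreover,

$$
v_2\Bigl(\frac{\gamma}{\gamma'}\Bigr)
=v_2\Bigl(\frac{\Gamma(e_1)}{\Gamma(\eta_{E+2})\,\Gamma(\eta_1)\,\Gamma(e')}\Bigr)
\ge(\eta_{E+2}-e_1)-(\eta_1-1)-(e'-1)=-2(e'-1).
$$

Since $T=(\eta_1-1)+(e'-1)$, this completes the proof of (20).

It remains to replace $\theta$ by $\frac12$ in (3). The sum $\sum_lz^l(l+\theta)^{-i}$ differs from $\pm\sum_lz^l(l+\frac12)^{-i}$ by finitely many terms $\pm x^{-i}$, with $x\in\frac12+\mathbb Z$ and $|2x|\le M$. These terms become integers after multiplication by $D_M^i$. The sum $\sum_lz^l(l+\frac12)^{-i}$ equals $2^i\beta(i)$ for even $E$, and $(2^i-1)\zeta(i)$ for odd $E$. The theorem now follows from (20). ∎

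A related family of rational functions, with zeros in many residue classes modulo $\mathbb Z$, underlies the elimination method of [FSZ] and [LY]. Theorem 1 applies to functions of this shape once the factor $2t+n$ is inserted and the sign $z=(-1)^{A+B}$ is used. Lemma 3 is not tied to a normalization, so it also detects further common factors of the coefficients when a larger $\omega_m$ is admissible. Two refinements are not treated here. One is the replacement of $D_M^E$ in Theorem 2 by a product over successive maxima, as in [Z2, Section 9]. The other is the $q$-analogue in [JM, Conjecture 6.1], whose series differs from the deformation used above.
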